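\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Minimal free resolutions and Poincar\'e series of\\ GL-invariant ideals in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the syzygies of all ideals of a polynomial ring in positive characteristic which are stable under the general linear group. The Koszul homology is shown to have a basis of monomial cycles spanning a subalgebra of the Koszul complex. From this we obtain minimal free resolutions, defined over the integers, and the classes of the Tor modules in the Grothendieck group. In odd characteristic these modules are multiplicity free and we list their composition factors. The bar construction then yields a closed formula for the Poincar\'e series of each quotient ring, and a classification of the quotients which are Golod.
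\end{abstract}

\section{Introduction}

In \cite{carry} Cattell-Ravdal, Delargy, Ganguly, Guan, Karn, Perlman and Sivakumar began a systematic study of the ideals of $S=\K[x_1,\dots,x_n]$ which are stable under $G=\mathrm{GL}_n(\K)$, for $\K$ an algebraically closed field of characteristic $p>0$. They classified these ideals by means of the carry patterns of Doty \cite{Doty} and took up the problem of finding their free resolutions. For an ideal given by a single carry pattern in two variables they found the syzygies and the classes of the Tor modules in the Grothendieck group of $G$. Our purpose is to solve this problem for every invariant ideal, in any number of variables.

Write $\m=(x_1,\dots,x_n)$ and $\m^{[q]}=(x_1^q,\dots,x_n^q)$. In characteristic zero the non-zero invariant ideals are the powers of $\m$. In characteristic $p$ they are the sums of the products
\[
I(d)=\m^{d_0}\,(\m^{[p]})^{d_1}\,(\m^{[p^2]})^{d_2}\cdots .
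\]
When all $d_v<p$ the ideal $I(d)$ is a principal $p$-Borel ideal. Its Koszul homology was found by Aramova and Herzog \cite{AH}, and minimal resolutions for products of this kind are constructed in \cite{BW} and \cite{JW}; see also \cite{EPP}. For general invariant ideals, the formula of Murai and Raicu \cite{MR} for symmetric monomial ideals expresses the Betti numbers through the homology of auxiliary simplicial complexes. Ganapathy \cite{Gan} has shown that, in infinitely many variables, the Betti table is eventually supported on finitely many lines. For ideals which are merely Borel-fixed, Caviglia and Kummini \cite{CK} showed that the Betti numbers need not be determined by the monomial generators alone.

Let $I$ be a non-zero proper invariant ideal. We first give an explicit basis of monomial cycles for the Koszul homology of $S/I$, Theorem~\ref{basis}. This leads to a minimal free resolution with an explicit differential, Theorem~\ref{resolution}. The resolution is defined over $\mathbb Z$, so the monomial ideal underlying $I$ has the same Betti numbers over every field. We then express the class of $\Tor_i^S(S/I,\K)$ as a sum, without cancellation, of twisted tensor products of truncated symmetric powers and truncated hook modules, Theorem~\ref{class}. For $p$ odd we obtain all the composition factors, Theorem~\ref{factors}.

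The same basis controls the resolution of the residue field over $S/I$. We show that it spans a subalgebra of the Koszul complex and compute the homology of the bar construction of this subalgebra. The outcome is a closed formula for the Poincar\'e series of $S/I$, Theorem~\ref{poincare}. In particular we determine when $S/I$ is Golod. De Stefani's example \cite{DS} of a product of ideals which is not Golod appears here as the first member of an infinite family.

Our use of monomial cycles follows \cite{AH}. The contraction in Section~3 is the near-cone argument of Bj\"orner and Kalai \cite{BK}, and the cancellation in Section~4 is that of algebraic Morse theory \cite{JW}, \cite{Sk}. What makes them apply to all invariant ideals is the choice of the apex: in each multidegree we take a variable whose exponent has least $p$-adic valuation.

Section~2 recalls the description of the invariant ideals. Sections~3 and~4 treat the Koszul homology and the resolutions over an arbitrary coefficient ring. The group action is the subject of Section~5, and the Poincar\'e series that of Section~6.

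\section{Invariant ideals}

We write $\N=\{0,1,2,\dots\}$ and $\ep_1,\dots,\ep_n$ for the standard basis of $\mathbb Z^n$. For $F\subseteq\{1,\dots,n\}$ we put $\ep_F=\sum_{l\in F}\ep_l$. For $a\in\N^n$ we put $x^a=x_1^{a_1}\cdots x_n^{a_n}$ and $|a|=a_1+\dots+a_n$.

Let $d=(d_0,d_1,\dots)$ be a sequence in $\N$ with finitely many non-zero terms. We set
\[
e_v(d)=\sum_{w\ge v}p^{w-v}d_w
\]
and write $d\unlhd d'$ if $e_v(d)\le e_v(d')$ for all $v\geq 0$.

Each $a\in\N^n$ has a unique expansion $a=\sum_v p^va^{(v)}$ with $a^{(v)}\in\{0,\dots,p-1\}^n$. We put $d(a)=(|a^{(0)}|,|a^{(1)}|,\dots)$ and
\[
e_v(a)=e_v(d(a))=\sum_{l=1}^n\lfloor a_l/p^v\rfloor .
\]
We shall use the following two properties, the second for $a_l>0$:
\begin{align}
e_v(a+b)&\ge e_v(a)+e_v(b),\label{super}\\
e_v(a)-e_v(a-\ep_l)&=\begin{cases}1,&\text{if } p^v\mid a_l;\\ 0,&\text{otherwise.}\end{cases}\label{drop}
\end{align}

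The theorem of Doty \cite{Doty} on the submodules of the symmetric powers may be stated as follows. If $|a|=|b|$, then $x^b$ belongs to the $G$-submodule of $S$ generated by $x^a$ if and only if $d(a)\unlhd d(b)$. (Doty uses the carries $\lfloor |a|/p^v\rfloor-e_v(a)$.) The next lemma is a form of the classification in \cite{carry}. We include the short deduction.

\begin{lemma}\label{ideals}
(i) The ideal $I(d)$ is spanned by the $x^b$ with $d\unlhd d(b)$.

(ii) An invariant ideal $I$ is the sum of the ideals $I(d(a))$ with $x^a\in I$. In particular, if $x^a\in I$ and $d(a)\unlhd d(b)$, then $x^b\in I$.
\end{lemma}

\begin{proof}
(i) If $x^b\in I(d)$ then $d\unlhd d(b)$, by \eqref{super}. Conversely suppose $d\unlhd d(b)$. Taking $v$ in decreasing order, we divide $x^b$ by $d_v$ factors of the form $x_l^{p^v}$. Division by $x_l^{p^w}$, with $w\ge v$, lowers $e_v$ by exactly $p^{w-v}$. So when stage $v$ is reached the remaining monomial has $e_v\ge d_v$, and the divisions can be carried out. Hence $x^b\in I(d)$.

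(ii) The ideal $I$ is stable under the diagonal torus, so it is spanned by monomials. Let $x^a\in I$. The monomial generators $x^c$ of $I(d(a))$ have $|c|=|a|$ and $d(a)\unlhd d(c)$, so they lie in $I$ by Doty's theorem. Also $x^a\in I(d(a))$, by (i).
\end{proof}

From now on $I$ is a non-zero proper invariant ideal. It contains a power of each variable, so $S/I$ is finite dimensional. We put
\[
\D=\{d(a)\mid a\in\N^n\},\qquad \D(I)=\{d(a)\mid x^a\in I\}.
\]
Thus $\D$ consists of the sequences with all $d_v\le n(p-1)$, and $x^a\in I$ if and only if $d(a)\in\D(I)$. If $I=I(d^1)+\dots+I(d^m)$, then $\D(I)$ is the set of $d\in\D$ such that $d^k\unlhd d$ for some $k$.

\section{Koszul homology}

Let $R$ be a commutative ring. We write $S_R=R[x_1,\dots,x_n]$ and $Q_R$ for the quotient of $S_R$ by the ideal spanned by the monomials of $I$. Let
\[
C=Q_R\otimes_R\Lambda(y_1,\dots,y_n),\qquad \partial=\sum_l x_l\iota_l,
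\]
be the Koszul complex. Here $\iota_l$ is the graded derivation of the exterior algebra taking $y_l$ to $1$ and the other generators to $0$.

We write $y_F$ for the product, in increasing order, of the $y_l$ with $l\in F$. The elements $x^by_F$ with $x^b\notin I$ form an $R$-basis of $C$. We call them \emph{cells}. The \emph{weight} of $x^by_F$ is $b+\ep_F$, and $\partial$ preserves weights.

For $0\neq a\in\N^n$ let $v(a)$ be the largest $v$ such that $p^v$ divides every entry of $a$. Let $j(a)$ be the least $j$ such that $a_j$ is not divisible by $p^{v(a)+1}$. Note that $a_{j(a)}>0$. The \emph{level} and the \emph{apex} of a cell of weight $a\ne0$ are $v(a)$ and $j(a)$.

A cell $x^by_F$ with apex $j$ is called \emph{critical} if
\[
j\in F\quad\text{and}\quad x_jx^b\in I .
\]
The cell $1$ is also declared critical. We write $Z=\bigoplus_i Z_i$ for the $R$-span of the critical cells, graded by $i=|F|$.

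\begin{lemma}\label{cycle}
Every critical cell is a cycle.
\end{lemma}

\begin{proof}
Let $x^by_F$ be critical, of weight $a\neq0$ and with apex $j$, and let $l\in F$. The $l$th entry of $b+\ep_l$ is $a_l$ and the $j$th entry of $b+\ep_j$ is $a_j$. Every power of $p$ dividing $a_j$ divides $a_l$, so \eqref{drop} gives $d(b+\ep_j)\unlhd d(b+\ep_l)$. By Lemma~\ref{ideals} we have $x_lx^b\in I$. Thus every term of $\partial(x^by_F)$ is zero.
\end{proof}

We define an $R$-linear map $h\colon C\to C$ by $h(1)=0$ and, for a cell with apex~$j$,
\[
h(x^by_F)=\begin{cases}x^{b-\ep_j}\,y_j\wedge y_F,&\text{if } j\notin F;\\ 0,&\text{if } j\in F.\end{cases}
\]
This makes sense because $b_j>0$ when $j\notin F$. The map $h$ preserves weights. Its image $hC$ is spanned by the non-critical cells $x^by_F$ whose apex lies in $F$, and its kernel is $Z\oplus hC$.

Put $\pi=1-\partial h-h\partial$. Clearly $\pi(1)=1$. Consider a cell $x^by_F$ with apex~$j$.

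Suppose first that $j\in F$. Then $h$ kills the cell, and also every term of its boundary other than $x_jx^b\iota_jy_F$. Therefore $\pi$ fixes the cell if it is critical, and kills it otherwise.

Suppose now that $j\notin F$. Then
\begin{align*}
\partial h(x^by_F)&=x^by_F-\sum_{l\in F}x^{b-\ep_j+\ep_l}\,y_j\wedge\iota_ly_F,\\
h\partial(x^by_F)&=\sum_{l\in F,\ x_lx^b\notin I}x^{b-\ep_j+\ep_l}\,y_j\wedge\iota_ly_F,
\end{align*}
and so
\begin{equation}\label{pi}
\pi(x^by_F)=\sum_{l\in F,\ x_lx^b\in I}x^{b-\ep_j+\ep_l}\,y_j\wedge\iota_ly_F .
\end{equation}
Each term on the right is zero or, up to sign, a critical cell.

It follows that $\pi$ is a projection of $C$ onto $Z$. By its definition it is a chain map homotopic to the identity. By Lemma~\ref{cycle} the differential vanishes on $Z$. We have arrived at the following result.

\begin{theorem}\label{basis}
The inclusion of $Z$, with zero differential, in $C$ is a homotopy equivalence. In particular the critical cells $x^by_F$ with $|F|=i$ give an $R$-basis of $\Tor_i^{S_R}(Q_R,R)$.
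\end{theorem}

We record for later use that $\pi\partial=0$ and that $h\partial$ is the identity on $hC$. Since $\partial=\partial h\partial$, the map $\partial$ takes $hC$ isomorphically onto $\partial C$.

\section{Universal minimal resolutions}

We extend $\partial$, $h$ and $\pi$ to $S_R$-linear maps on $X=S_R\otimes_RC$, and define $\delta=\sum_l x_l\otimes\iota_l$. The map $\delta$ lowers the degree of the weight of a cell by one. So $h\delta$ is locally nilpotent, and we may define
\[
\Delta=\sum_{k\ge0}\pi\delta(h\delta)^k\colon\ S_R\otimes_R Z_i\to S_R\otimes_R Z_{i-1}.
\]

\begin{theorem}\label{resolution}
For every commutative ring $R$ the sequence
\[
0\to S_R\otimes_R Z_n\xrightarrow{\ \Delta\ }\cdots\xrightarrow{\ \Delta\ }S_R\otimes_R Z_1\xrightarrow{\ \Delta\ }S_R\to Q_R\to0
\]
is exact. It is obtained by base change from the sequence for $R=\mathbb Z$, and the matrix entries of $\Delta$ lie in $(x_1,\dots,x_n)$. For $R$ a field it is therefore the minimal free resolution of $Q_R$.
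\end{theorem}

\begin{proof}
Put $D=\delta-\partial$. Then $(X,D)$ is the Koszul complex of the elements $x_l\otimes1-1\otimes x_l$ in the polynomial ring $S_R\otimes_RQ_R$ over $Q_R$. These form a regular sequence, so $X$ is a free resolution of $Q_R$ over $S_R$.

Let $Y=hX$. On $Y$ we have $hD=h\delta-1$, which is invertible. Hence $D$ is injective on $Y$ and
\[
X=\ker h\oplus DY=(S_R\otimes_R Z)\oplus Y\oplus DY .
\]
The subcomplex $Y\oplus DY$ is exact. So the quotient of $X$ by it, which we identify with $S_R\otimes_R Z$, is also a free resolution of $Q_R$.

It remains to find the differential of the quotient. For $c\in S_R\otimes_R Z$ put $c'=\sum_{k\ge0}(h\delta)^kc$. Then $c'-c=h\delta c'$ lies in $Y$, and $\partial c=0$, so
\[
hDc'=h\delta c'-h\partial(c'-c)=0 .
\]
Thus $Dc'\in(S_R\otimes_R Z)\oplus Y$. Its image in the quotient is therefore $\pi Dc'=\pi\delta c'=\Delta c$.

The remaining assertions hold because $h$, $\pi$ and $\delta$ are given by formulas independent of $R$, and every term of $\Delta$ contains $\delta$.
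\end{proof}

\section{The action of the general linear group}

We now take $R=\K$. Let $V$ be the space of linear forms in $S$. We let $G$ act on the $y_l$ as it does on the $x_l$, so that $C=(S/I)\otimes\Lambda V$ is a complex of $G$-modules. We write $M^{(v)}$ for the $v$th Frobenius twist of a rational $G$-module $M$, and $[M]$ for its class in the Grothendieck group. This class is determined by the character of $M$.

Let $T=S/\m^{[p]}=\bigoplus_m T^m$ be the truncated symmetric algebra, and let $\kappa$ be the Koszul differential on $T\otimes\Lambda V$. For $m\ge0$ and $i\ge1$ we define the \emph{truncated hook module}
\[
H(m,i)=\kappa(T^m\otimes\Lambda^iV)\subseteq T^{m+1}\otimes\Lambda^{i-1}V .
\]

\begin{lemma}\label{hook}
The module $H(m,i)$ has a basis consisting of the $\kappa(x^by_F)$, where $x^by_F$ runs over the cells of $T^m\otimes\Lambda^iV$ of level $0$ whose apex lies in $F$. Moreover
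\[
[H(m,i)]=\sum_{k=0}^m(-1)^k[T^{m-k}\otimes\Lambda^{i+k}V]-\sum_{l\ge i,\ pl=m+i}(-1)^{l-i}[(\Lambda^lV)^{(1)}].
\]
\end{lemma}

\begin{proof}
We apply Section~3 to the ideal $\m^{[p]}$. The weight of a cell has all entries at most $p$. So a cell with apex in $F$ is critical exactly when its weight is $p\ep_F$, and otherwise it has level $0$. The first claim follows, since $\kappa$ maps $hC$ isomorphically onto $\kappa C$.

We see also that the $l$th homology of $T\otimes\Lambda V$ has the character of $(\Lambda^lV)^{(1)}$ and arises from $T^{l(p-1)}\otimes\Lambda^lV$. The formula follows on taking Euler characteristics in $\cdots\to T^{m-1}\otimes\Lambda^{i+1}V\to T^m\otimes\Lambda^iV\to H(m,i)\to0$.
\end{proof}

For $i\ge1$ we write $\mathcal C_i(I)$ for the set of pairs $(v,d)$, with $v\ge0$ and $d\in\D\setminus\D(I)$, such that $d$ has the form
\[
d=(\underbrace{i(p-1),\dots,i(p-1)}_{v},\,d_v,\,d_{v+1},\dots)
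\]
and the sequence
\[
d^+=(\underbrace{(i-1)(p-1),\dots,(i-1)(p-1)}_{v},\,d_v+1,\,d_{v+1},\dots)
\]
belongs to $\D(I)$.

\begin{theorem}\label{class}
For $i\ge1$ we have
\[
[\Tor_i^S(S/I,\K)]=\sum_{(v,d)\in\mathcal C_i(I)}\Big[H(d_v,i)^{(v)}\otimes\bigotimes_{w>v}(T^{d_w})^{(w)}\Big].
\]
The term indexed by $(v,d)$ lies in degree $i+e_0(d)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{basis} it is enough to list the weights of the critical cells of each level $v$. Let $|F|=i$ and $b\in\N^n$, and put $a=b+\ep_F$.

The vector $a$ is divisible by $p^v$ if and only if $b^{(w)}=(p-1)\ep_F$ for all $w<v$. In that case
\begin{equation}\label{weight}
a=p^vc+\sum_{w>v}p^wb^{(w)},\qquad\text{where } c=b^{(v)}+\ep_F .
\end{equation}
So $v(a)=v$ if and only if $v(c)=0$, and then $j(a)=j(c)$.

Suppose that this holds and that $j=j(c)$ lies in $F$. Then $b^{(v)}_j\le p-2$. So adding $1$ to $b_j$ changes its first $v$ digits from $p-1$ to $0$ and raises the next digit by one. Writing $d=d(b)$, we get $d(b+\ep_j)=d^+$. Hence $x^by_F$ is a critical cell if and only if $(v,d)\in\mathcal C_i(I)$.

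Fix such a pair. The corresponding critical cells are obtained by choosing, independently, an element $\kappa(x^{b^{(v)}}y_F)$ of the basis of $H(d_v,i)$ in Lemma~\ref{hook} and a monomial $x^{b^{(w)}}$ of $T^{d_w}$ for each $w>v$. By \eqref{weight}, their weights are those of the stated tensor product.
\end{proof}

We write $\beta_{ij}=\dim\Tor^S_i(S/I,\K)_j$. The dimension of $T^m$ is the coefficient of $z^m$ in $(1+z+\dots+z^{p-1})^n$, and that of $H(m,i)$ is given by Lemma~\ref{hook}.

\begin{corollary}\label{betti}
For $i\ge1$ we have
\[
\beta_{ij}=\sum_{\substack{(v,d)\in\mathcal C_i(I)\\ e_0(d)=j-i}}\dim H(d_v,i)\prod_{w>v}\dim T^{d_w}.
\]
\end{corollary}

\begin{remark}\rm
Take $I=\m\,\m^{[p]}$. Then $\D(I)$ is given by the conditions $e_0\ge p+1$ and $e_1\ge1$. The set $\mathcal C_i(I)$ consists of $(0,(0,1,0,\dots))$ and, for $2\le i\le n$, of $(1,(i(p-1),0,\dots))$. Since $H(0,i)\cong\Lambda^iV$, the class of $\Tor_1^S(S/I,\K)$ is $[V\otimes V^{(1)}]$, and
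\[
[\Tor_i^S(S/I,\K)]=[\Lambda^iV\otimes V^{(1)}]+[(\Lambda^iV)^{(1)}]\qquad\text{for } i\ge2 .
\]
\end{remark}

For the rest of this section we assume that $p$ is odd. Let $N\ge1$ and let $\Sigma_N$ be the symmetric group. For a $\K\Sigma_N$-module $W$ we write $c(W)$ for the image of $\sum_{g\in\Sigma_N}g$ acting on $V^{\otimes N}\otimes W$. The functor $c$ preserves injections and surjections, and hence images.

Suppose that $W$ is simple and $n\ge N$. The Schur functor takes $c(W)$ to $W$. Also $c(W)$ is both a submodule and a quotient of a direct sum of copies of $V^{\otimes N}$, and no non-zero submodule or quotient of this sum is killed by the Schur functor. So $c(W)$ is simple and determines $W$. Its highest weight is a $p$-restricted partition, by the theorem of Clausen and James \cite[Section~6.4]{Green}. For $n<N$ the same holds whenever $c(W)\neq0$, by truncation \cite[Section~6.5]{Green}. In particular $T^N=c(\K)$ is zero or simple and restricted.

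Let $M=\K^N$ be the permutation module, $M_0$ its submodule of vectors with coordinate sum zero, and $\sigma=(1,\dots,1)$. We put $U=M_0/\K\sigma$ if $p\mid N$, and $U=M_0$ otherwise. By Peel's theorem \cite{Peel}, the non-zero exterior powers $\Lambda^kU$ are simple and pairwise non-isomorphic. We define
\[
L_N^k=c(\Lambda^kU)\quad (k\ge0),\qquad L_N^{-1}=0 .
\]

\begin{lemma}\label{hookfactors}
Let $N=m+i$. If $p\nmid N$ then $H(m,i)\cong L_N^{i-1}$. If $p\mid N$ then $[H(m,i)]=[L_N^{i-1}]+[L_N^{i-2}]$.
\end{lemma}

\begin{proof}
The coinvariants of $\Sigma_N$ in $V^{\otimes N}\otimes\Lambda^iM$ are $S^{N-i}V\otimes\Lambda^iV$. The kernel of the norm map on this space is spanned by the $x^by_F$ for which $\prod_l b_l!$ is zero in $\K$. Hence $c(\Lambda^iM)=T^{N-i}\otimes\Lambda^iV$.

Contraction with the coordinate sum induces $\kappa$. Exterior multiplication by $\sigma$ induces the de Rham differential $\eta=\sum_ly_l\,\partial/\partial x_l$. Since $c$ preserves images, we get $H(m,i)=c(\Lambda^{i-1}M_0)$. This proves the first assertion.

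Suppose that $p\mid N$. Multiplication by $\sigma$ maps $\Lambda^kM_0$ to $\Lambda^{k+1}M_0$ with image isomorphic to $\Lambda^kU$. So the modules $c(\Lambda^kM_0)$ form a complex under $\eta$, in which the images are the $L^k_N$. We need only show that this complex is exact.

Let $a$ be a weight of $T\otimes\Lambda V$ with $|a|=N$, and put $J=\{l\mid 0<a_l<p\}$. The weight space is the exterior algebra on the $y_l$ with $l\in J$. On it $\kappa$ acts as $\sum_{l\in J}\iota_l$, and $\eta$ acts as multiplication by $y=\sum_{l\in J}a_ly_l$. If $J$ is empty the image of $\kappa$ is zero. Otherwise it is the exterior algebra on the hyperplane of vectors with coordinate sum zero. As $p\mid N$, the non-zero vector $y$ lies in this hyperplane, and multiplication by it is exact.
\end{proof}

\begin{theorem}\label{factors}
Let $p$ be odd and $i\ge1$. The composition factors of $\Tor_i^S(S/I,\K)$ are the non-zero modules
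\[
(L^k_{d_v+i})^{(v)}\otimes\bigotimes_{w>v}(T^{d_w})^{(w)},\qquad (v,d)\in\mathcal C_i(I),
\]
where $k=i-1$ if $p\nmid d_v+i$, and $k\in\{i-1,i-2\}$ if $p\mid d_v+i$. Each occurs with multiplicity one.
\end{theorem}

\begin{proof}
By Theorem~\ref{class} and Lemma~\ref{hookfactors}, the classes of these modules add up to the class of $\Tor_i^S(S/I,\K)$. By Steinberg's tensor product theorem each of them is simple and determines its restricted factors. Since $d_v+i>0$, it therefore determines $v$, and then $d$ and $k$.
\end{proof}

\section{The bar construction and Poincar\'e series}

In this section $R$ is any field, $Q=Q_R$ and $I\subseteq\m^2$. The last condition excludes only $I=\m$. Our aim is to calculate
\[
P_Q=\sum_{i,j}\dim\Tor_i^Q(R,R)_j\,t^iz^j .
\]

Let $v\ge0$ and $q=p^v$. We define
\begin{align*}
r_v&=\min\{1\le i\le n\mid x_1^q(x_2\cdots x_i)^{q-1}\in I\},\\
s_v&=\max\{0\le i\le n\mid (x_1\cdots x_i)^{q-1}\notin I\},
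\end{align*}
with $r_v=\infty$ if the first set is empty. For $F\ne\emptyset$ the element $u_{v,F}=x^{(q-1)\ep_F}y_F$ is a critical cell if and only if $r_v\le|F|\le s_v$. We write $\Omega$ for the set of $v$ such that $2r_v\le s_v$. It is finite, since $s_v=0$ for large $v$.

\begin{proposition}\label{product}
The product in $C$ of two critical cells other than $1$ is zero, except for the products
\[
u_{v,F}\,u_{v,F'}=\pm u_{v,F\cup F'},\qquad F\cap F'=\emptyset,\quad |F|+|F'|\le s_v .
\]
In particular $Z$ is a subalgebra of $C$.
\end{proposition}

\begin{proof}
Let $x^by_F$ and $x^{b'}y_{F'}$ be critical cells of levels $v\le v'$ with non-zero product. Let $j$ be the apex of the first. By \eqref{drop}, the difference $e_w(b+\ep_j)-e_w(b)$ is $1$ for $w\le v$ and $0$ for $w>v$.

Suppose $e_v(b')\ge1$. Then $e_w(b')\ge1$ for all $w\le v$, and \eqref{super} gives $d(b+\ep_j)\unlhd d(b+b')$. So $x^{b+b'}\in I$, a contradiction. Hence every entry of $b'$ is less than $p^v$. Since $b'+\ep_{F'}$ is divisible by $p^{v'}$, we must have $v'=v$ and $b'=(p^v-1)\ep_{F'}$.

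Interchanging the two cells, we get $b=(p^v-1)\ep_F$ also. The remaining assertions are now clear.
\end{proof}

For $1\le r\le s$ let $\Lambda(r,s)=R\oplus\bigoplus_{r\le i\le s}\Lambda^i$, where $\Lambda=\Lambda(R^n)$. We give it the exterior product, with products of degree greater than $s$ set equal to zero. In the same way we form the algebra $E(r,s)=R\oplus\bigoplus_{r\le i\le s}R\xi^i$ from the polynomial ring $R[\xi]$. For a connected graded algebra $A$ we write $P_A(t,\zeta)=\sum\dim\Tor^A_i(R,R)_N\,t^i\zeta^N$.

For $s\ge2r$ we define polynomials $g_N^{r,s}(t)$ by
\begin{equation}\label{gdef}
\sum_{N\ge1}g_N^{r,s}(t)\zeta^N=t(\zeta^r+\zeta^{r+1}+\dots+\zeta^{2r-1})\,\frac{1+t\zeta^{s+1-r}}{1+t\zeta^r}.
\end{equation}

\begin{lemma}\label{onevariable}
For $s\ge 2r$ we have $P_{E(r,s)}(t,\zeta)^{-1}=1-\sum_Ng_N^{r,s}(t)\zeta^N$.
\end{lemma}

\begin{proof}
Write $E=E(r,s)$, $P=P_E$ and $\theta=\zeta^r+\dots+\zeta^{2r-1}$. The augmentation ideal $\n$ of $E$ is an $R[\xi]$-module, and is minimally generated over $E$ by $\xi^r,\dots,\xi^{2r-1}$. The module of relations on these generators consists of the $(f_0,\dots,f_{r-1})\in\n^{\oplus r}$ such that $f=\sum_k\xi^kf_k$ is killed by $\xi^r$.

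The elements of $\n$ killed by $\xi^r$ are spanned by $\xi^{s+1-r},\dots,\xi^s$, and they are killed by all of $\n$. Taking $f,f_1,\dots,f_{r-1}$ as coordinates, we see that the module of relations is the direct sum of
\[
R(-s-1),\dots,R(-s-r)\qquad\text{and}\qquad\n(-r-1),\dots,\n(-2r+1).
\]
The Poincar\'e series of the $E$-module $\n$ is $(P-1)/t$. Therefore
\[
P-1=t\theta+t^2\zeta^{s+1-r}\theta P+t(\theta-\zeta^r)(P-1),
\]
and solving for $P$ gives the result.
\end{proof}

The argument for the next lemma is a homological form of Gessel's run theorem. A similar decomposition by descent sets is used by Ehrenborg and Hedmark \cite{EH}.

\begin{lemma}\label{exterior}
For $s\ge 2r$ we have $P_{\Lambda(r,s)}(t,\zeta)^{-1}=1-\sum_N\binom nNg_N^{r,s}(t)\zeta^N$.
\end{lemma}

\begin{proof}
Fix $N\geq 1$. We identify a composition $\alpha=(\alpha_1,\dots,\alpha_k)$ of $N$ with its set of partial sums in $\{1,\dots,N-1\}$. We put $\Lambda^\alpha=\Lambda^{\alpha_1}\otimes\dots\otimes\Lambda^{\alpha_k}$ and $g_\alpha=\prod_lg^{r,s}_{\alpha_l}$.

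Let $W_l\subseteq(R^n)^{\otimes N}$ be the space of exterior algebra relations in positions $l$ and $l+1$. Then $\Lambda^\alpha=(R^n)^{\otimes N}/\sum_{l\notin\alpha}W_l$. Since $\Lambda$ is a Koszul algebra, there is a basis $\mathcal B$ of $(R^n)^{\otimes N}$ such that each $W_l$ is spanned by a subset of $\mathcal B$. This is Backelin's criterion; see \cite[Chapter~2, Theorem~4.1]{PP}. For $b\in\mathcal B$ put $\alpha(b)=\{l\mid b\in W_l\}$. The $b$ with $\alpha(b)\subseteq\alpha$ give a basis of $\Lambda^\alpha$.

The part of degree $N$ of the normalised bar complex of $\Lambda(r,s)$ is the sum of the $\Lambda^\alpha$ with all parts of $\alpha$ between $r$ and $s$. Its differential is an alternating sum of natural projections, so it splits into subcomplexes indexed by $b\in\mathcal B$. The subcomplex for $b$ has a basis indexed by those of these compositions which refine $\alpha(b)$, and its differential merges parts only within a part of $\alpha(b)$. It is therefore the tensor product of the components of the bar complex of $E(r,s)$ whose degrees are the parts of $\alpha(b)$.

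By Lemma~\ref{onevariable}, the coefficient of $\zeta^m$ in $P_{E(r,s)}$ is the sum of the $g_\gamma$ over the compositions $\gamma$ of $m$. So the coefficient of $\zeta^N$ in $P_{\Lambda(r,s)}$ is
\[
\sum_{b\in\mathcal B}\ \sum_{\alpha\supseteq\alpha(b)}g_\alpha=\sum_\alpha g_\alpha\dim\Lambda^\alpha=\sum_\alpha\prod_l\binom n{\alpha_l}g^{r,s}_{\alpha_l},
\]
as required.
\end{proof}

For $v\in\Omega$ we put
\[
\Gamma_v(t,\zeta)=\sum_{N=1}^n\binom nNg_N^{r_v,s_v}(t)\zeta^N-t\sum_{N=r_v}^{s_v}\binom nN\zeta^N .
\]

\begin{theorem}\label{poincare}
Over every field $R$ we have
\[
P_Q=\frac{(1+tz)^n}{1-\sum_{i\ge1,\,j}\beta_{ij}\,t^{i+1}z^j-\sum_{v\in\Omega}\Gamma_v(t,tz^{p^v})},
\]
where the $\beta_{ij}$ are given by Corollary~\ref{betti}.
\end{theorem}

\begin{proof}
For an augmented differential graded algebra $A$ with an internal grading we write $P_A$ for the series of $\Tor^A(R,R)$, with $t$ recording the total homological degree and $z$ the internal degree.

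By the theorem of Gulliksen and Schoeller \cite[Theorem~6.3.5]{Av}, the acyclic closure of $R$ over $Q$ is a minimal resolution. It is obtained by adjoining variables to the Koszul complex $C$, so $P_Q=(1+tz)^nP_C$. By Theorem~\ref{basis} and Proposition~\ref{product}, the inclusion of $Z$ in $C$ is a quasi-isomorphism of algebras. Hence $P_C=P_Z$.

For $v\in\Omega$ let $A_v$ be the span of $1$ and the critical cells $u_{v,F}$. Let $A'$ be the span of $1$ and all the remaining critical cells. By Proposition~\ref{product} these are subalgebras, and the augmentation ideal of $Z$ is the direct sum of their augmentation ideals, which annihilate one another. Grouping together consecutive factors from the same ideal, we write the bar complex of $Z$ as a sum of tensor products of the reduced bar complexes of these subalgebras, adjacent factors coming from different subalgebras. This gives
\[
1-P_Z^{-1}=(1-P_{A'}^{-1})+\sum_{v\in\Omega}(1-P_{A_v}^{-1}).
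\]

The augmentation ideal of $A'$ has square zero, so $1-P_{A'}^{-1}$ is $t$ times its Hilbert series. By Theorem~\ref{basis} this is
\[
\sum_{i\ge1,\,j}\beta_{ij}\,t^{i+1}z^j-t\sum_{v\in\Omega}\sum_{N=r_v}^{s_v}\binom nN(tz^{p^v})^N .
\]
The algebra $A_v$ is $\Lambda(r_v,s_v)$, with $\Lambda^N$ placed in homological degree $N$ and internal degree $Np^v$. So $1-P_{A_v}^{-1}$ is given by Lemma~\ref{exterior} with $\zeta=tz^{p^v}$. Adding these contributions, we obtain the formula.
\end{proof}

Recall that $Q$ is called Golod if $P_Q=(1+tz)^n/(1-\sum_{i\ge1,\,j}\beta_{ij}t^{i+1}z^j)$. In a Golod ring all products of Koszul homology classes of positive degree vanish \cite[Section~5.2]{Av}.

\begin{corollary}\label{golod}
The ring $Q$ is Golod if and only if $s_v<2r_v$ for all $v$.
\end{corollary}

\begin{proof}
If $\Omega$ is empty then $Q$ is Golod by Theorem~\ref{poincare}. If $v\in\Omega$, choose disjoint sets $F$ and $F'$ of size $r_v$. Then $u_{v,F}\,u_{v,F'}$ is, up to sign, a critical cell. It is non-zero in homology by Theorem~\ref{basis}.
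\end{proof}

\begin{corollary}
Let $c\ge1$ and let $q>1$ be a power of $p$. Then $S/\m^c\m^{[q]}$ is Golod if and only if $n\le2\lceil c/(q-1)\rceil+1$.
\end{corollary}

\begin{proof}
A monomial lies in $\m^c\m^{[q]}$ if and only if it has degree at least $c+q$ and some exponent at least $q$. If $p^v<q$ then $r_v=\infty$. If $p^v>q$, the conditions defining $r_v$ and $s_v$ involve only the degree, and we get $s_v\le r_v$. If $p^v=q$ then $s_v=n$, while $r_v$ is $1+\lceil c/(q-1)\rceil$ when this is at most $n$, and is infinite otherwise. The result now follows from Corollary~\ref{golod}.
\end{proof}

The case $c=1$, $q=2$, $n=4$ is the example of \cite{DS}.

\end{document}
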